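\documentclass{amsart}
\usepackage{mathptmx}
\usepackage{amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{theorem}

\def\End{\operatorname{End}}
\def\Ext{\operatorname{Ext}}
\def\GL{\operatorname{GL}}
\def\PGL{\operatorname{PGL}}
\def\Proj{\operatorname{Proj}}
\def\Spec{\operatorname{Spec}}
\def\Sym{\operatorname{Sym}}
\def\Var{\operatorname{Var}}
\def\Het{H_{\text{\rm \'et}}}
\def\pH{{}^p\!H}
\def\fraka{\mathfrak{a}}
\def\frakb{\mathfrak{b}}
\def\AA{\mathbb{A}}
\def\CC{\mathbb{C}}
\def\FF{\mathbb{F}}
\def\PP{\mathbb{P}}
\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\def\calA{\mathcal{A}}
\def\calF{\mathcal{F}}
\def\calO{\mathcal{O}}
\def\calP{\mathcal{P}}
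\def\ge{\geqslant}
\def\le{\leqslant}
\def\phi{\varphi}
\def\to{\longrightarrow}

\begin{document}
\title[Affine stratifications and determinantal ideals]{Affine stratifications for complements of\\ determinantal loci}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

In \cite[Theorem~5.1]{LSW}, Lyubeznik, Singh, and Walther extended a vanishing theorem of Huneke, Katz, and Marley~\cite{HKM} as follows. Let $\fraka$ be generated by the size $t$ minors of an $m\times n$ matrix over a Noetherian algebra $A$ over a field, where $t$ is not equal to both $m$ and $n$, and put $k=mn-t^2$. If the entries of the matrix are algebraically dependent, then $H^{k+1}_\fraka(A)=0$. Their proof is a computation of a local cohomology module, and they asked whether the vanishing has a geometric cause: when $A$ is a polynomial ring of dimension less than $mn$, is $\fraka$ the radical of $k$ elements, up to taking radicals \cite[Question~8.1]{LSW}?

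If $f_1,\dots,f_k$ were such elements, then $\Var(f_1,\dots,f_{k-1})\setminus\Var(\fraka)$ would be affine, and this affineness is what forces the vanishing. For maximal minors, we construct $k-1$ elements with that property, whatever the relation among the entries may be:

\begin{theorem}
\label{theorem:intro:affine}
Let $A$ be an algebra over a field $K$ of characteristic zero, and let $\fraka$ be generated by the maximal minors of a $t\times n$ matrix over $A$, where $2\le t<n$. Put $k=tn-t^2$. Suppose that the entries of the matrix are algebraically dependent over $K$, as happens when $A$ is finitely generated of dimension less than $tn$. Then there exist $f_1,\dots,f_{k-1}$ in $\fraka$ such that
\[
\Spec A/(f_1,\dots,f_{k-1})\ \setminus\ \Var(\fraka)
\]
is an affine scheme.
\end{theorem}

Thus $\Spec A\setminus\Var(\fraka)$ has an affine stratification with $k$ strata, in the sense of Roth and Vakil~\cite{RV}, whereas a matrix of indeterminates needs $k+1$. The number $k$ cannot be lowered. Up to column operations, the same elements work for all matrices at once, because of the following property of the generic matrix:

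\begin{theorem}
\label{theorem:intro:generic}
Let $X$ be a $t\times n$ matrix of indeterminates, where $2\le t<n$, and let $I$ be its ideal of maximal minors. Put $k=tn-t^2$. There exist forms $f_1,\dots,f_{k-1}$ in the maximal minors, with rational coefficients, such that for each field $K$ of characteristic zero, the scheme
\[
T_K\ =\ \Spec K[X]/(f_1,\dots,f_{k-1})\ \setminus\ \Var(I)
\]
has the following properties:
\begin{enumerate}[\quad\rm(1)]
\item $T_K$ is a smooth irreducible variety of dimension $t^2+1$, and is not affine.
\item Every closed subscheme of $T_K$, other than $T_K$ itself, is affine.
\end{enumerate}
\end{theorem}

For minors of arbitrary size, and in arbitrary characteristic, we prove the topological statement that would follow from having $k$ equations:

\begin{theorem}
\label{theorem:intro:etale}
Let $A$ be a finitely generated algebra of dimension $d$ over an algebraically closed field $K$. Let $\fraka$ be generated by the size $t$ minors of an $m\times n$ matrix over $A$, where $2\le t\le\min\{m,n\}$ and $2t<m+n$. If the entries are algebraically dependent over $K$, then
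\[
\Het^i(\Spec A\setminus\Var(\fraka),\,\calF)\ =\ 0\qquad\text{ for }\ i\ge d+mn-t^2
\]
and each constructible sheaf $\calF$ of $\FF_\ell$-vector spaces, $\ell$ being a prime invertible in $K$.
\end{theorem}

In positive characteristic, it is \'etale cohomology, and not local cohomology, that shows that the generic matrix needs $k+1$ equations, \cite{BS}. Theorem~\ref{theorem:intro:etale} says that this obstruction, too, disappears as soon as the entries satisfy a relation.

These results fall short of settling \cite[Question~8.1]{LSW}. The last stratum in Theorem~\ref{theorem:intro:affine} is affine, but we do not show that it is the nonvanishing locus of a single element; and for minors that are not maximal, we obtain only Theorem~\ref{theorem:intro:etale}.

The closest earlier work is that of Barile and Macchia~\cite{BM}. They find $k$ equations when the relation involves only the entries outside some $t\times t$ submatrix. Theorem~\ref{theorem:intro:affine} has a weaker conclusion, but places no restriction on the relation. The vanishing theorem of \cite{LSW} has been extended to determinantal nullcones in \cite{JPSW}.

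Our approach is as follows. The elements $f_i$ cut out a curve in the Grassmannian, and $T_K$ is the frame bundle of the tautological bundle on that curve. For a suitable curve, this bundle is projectively flat with dense holonomy. The boundary of the frame bundle is then a nef divisor, and it fails to be positive only on subvarieties that are invariant under the holonomy. The use of unitary bundles to produce such divisors goes back to examples of Mumford and Ramanujam, see \cite[Section~I.10]{Hartshorne}; the behavior of holonomy under restriction to curves is studied by Balaji and Koll\'ar~\cite{BK}.

Section~\ref{sec:bundles} treats frame bundles over curves, the main result being Theorem~\ref{theorem:frame}. Section~\ref{sec:cd} contains two general bounds on cohomological dimension. Theorem~\ref{theorem:intro:generic} is proved in Section~\ref{sec:determinantal}, where we also show that the case of $2\times3$ matrices works over any infinite field. Theorems~\ref{theorem:intro:affine} and~\ref{theorem:intro:etale} are proved in Section~\ref{sec:strata}. Sections~\ref{sec:alt} and~\ref{sec:sym} concern alternating and symmetric matrices, and Section~\ref{sec:ara} returns to arithmetic rank.

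Throughout, stability means slope stability. We use without comment Chevalley's theorem that the image of an affine Noetherian scheme under a finite surjective morphism is affine. In particular, affineness may be checked on reduced irreducible components.

\section{Frame bundles over curves}
\label{sec:bundles}

\subsection*{Criteria for affineness}

The first lemma is in the spirit of Goodman~\cite{Goodman}.

\begin{lemma}
\label{lemma:nef}
Let $D$ be a nef effective Cartier divisor on a complex projective variety $Z$. Suppose that $D^{\dim Y}\cdot Y>0$ for each subvariety $Y$ of positive dimension that is not contained in $D$. Then $Z\setminus D$ is affine.
\end{lemma}

\begin{proof}
The augmented base locus of a nef divisor $D$ is the union of the positive dimensional subvarieties $Y$ with $D^{\dim Y}\cdot Y=0$. This is Nakamaye's theorem, proved for arbitrary projective schemes in \cite[Theorem~1.4]{Birkar}. Hence, for an ample divisor $H$, there is an integer $q\ge1$ such that the base ideal $\frakb$ of $|qD-H|$ defines a subset of $D$.

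Let $\mu\colon Z'\to Z$ be the blowup of $\frakb$, and write $\frakb\calO_{Z'}=\calO_{Z'}(-B)$. The divisor $\mu^*(qD-H)-B$ is globally generated, and $a\mu^*H-B$ is ample for some $a\ge1$. Since $\mu^*D$ is nef, the divisor
\[
(aq+b)\mu^*D-(a+1)B\ =\ a\big(\mu^*(qD-H)-B\big)+\big(a\mu^*H-B\big)+b\mu^*D
\]
is ample for each $b\ge0$. The support of $B$ lies in $\mu^{-1}(D)$, so for large $b$ this divisor is effective, with support exactly $\mu^{-1}(D)$. Its complement is therefore affine, and is isomorphic to $Z\setminus D$.
\end{proof}

The next lemma reduces inhomogeneous relations to homogeneous ones.

\begin{lemma}
\label{lemma:lowest}
Let $C$ be a projective curve over a field, and $\calA=\bigoplus_{j\in\ZZ}\calA_j$ a graded quasicoherent $\calO_C$-algebra. Assume that $T=\Spec_C\calA$ is an integral quasiaffine variety, and that $H^1(C,\calA_j)=0$ for $j\gg0$. Let $F$ be a nonzero regular function on $T$, and $F_\delta$ its nonzero homogeneous component of least degree. If the zero scheme of $F_\delta$ is affine, then so is the zero scheme of $F$.
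\end{lemma}

\begin{proof}
As $T$ is affine over a curve, quasicoherent sheaves on $T$ have no cohomology in degrees above one. Set $N=H^1(T,\calO_T)$; this is a graded module with ${[N]}_j=0$ for $j\gg0$. If $Y$ is the zero scheme of a nonzero function $G$, then $H^1(Y,\calO_Y)=N/GN$. The hypothesis thus gives $N=F_\delta N$.

We show that ${[N]}_j\subseteq FN$ by descending induction on $j$. Given $x\in{[N]}_j$, write $x=F_\delta y$ with $y$ homogeneous. Then $x-Fy$ is a sum of elements of degree greater than $j$, so it lies in $FN$.

It follows that the zero scheme $Y$ of $F$ has $H^i(Y,\calO_Y)=0$ for each $i>0$. Since $Y$ is quasiaffine, there are regular functions $g_1,\dots,g_r$ whose nonvanishing loci are affine and cover $Y$. The Koszul complex on the $g_i$ is a bounded exact complex of acyclic sheaves, so it remains exact on global sections. Hence the $g_i$ generate the unit ideal of $\Gamma(Y,\calO_Y)$, and $Y$ is affine.
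\end{proof}

\subsection*{Holonomy}

For the rest of this section, $C$ is a smooth connected complex projective curve of genus $g\ge2$, and $V$ is a stable vector bundle on $C$ of rank $t\ge2$.

By the theorem of Narasimhan and Seshadri~\cite{NS}, in the form given in \cite{Donaldson}, the bundle $V$ has a Hermitian metric whose curvature is a scalar $(1,1)$-form. Over a disc in $C$, choose a $t$-th root $L$ of $\det V$, with the induced metric. Then $V\otimes L^{-1}$ is flat, so there is a holomorphic isometry
\[
V\ \cong\ L\otimes\CC^t\,.
\]
We call this a \emph{flat trivialization}. Two flat trivializations differ, up to scalars, by a locally constant unitary matrix. One thus obtains the holonomy representation $\pi_1(C)\to\PGL_t(\CC)$.

By Jordan's theorem, there is an integer $J=J(t)$ such that each finite subgroup of $\GL_t(\CC)$ has an Abelian subgroup of index at most $J$. We write $\End_0V$ for the bundle of trace zero endomorphisms.

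\begin{lemma}
\label{lemma:dense}
If $V$, $\End_0V$, and $\Sym^JV$ are stable, then the holonomy of $V$ is Zariski dense in $\PGL_t(\CC)$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the Zariski closure of the holonomy, and $\widetilde\Gamma$ its preimage in $\operatorname{SL}_t(\CC)$. A nonzero $\widetilde\Gamma$-invariant subspace of $\mathfrak{sl}_t$, or of $\Sym^J\CC^t$, defines a parallel holomorphic subbundle of $\End_0V$, or of $\Sym^JV$. The subbundle has the same scalar curvature as the ambient bundle, and hence the same slope. By stability, both representations of $\widetilde\Gamma$ are irreducible.

The Lie algebra of $\Gamma$ is an invariant subspace of $\mathfrak{sl}_t$, so $\Gamma$ is either finite or all of $\PGL_t(\CC)$. If it were finite, the irreducible representations of $\widetilde\Gamma$ would have dimension at most $J$. But $\Sym^J\CC^t$ has dimension at least $J+1$.
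\end{proof}

\subsection*{Frame bundles}

We consider two cases together:
\[
W=V^{\oplus t},\ \ s=t\,;\qquad\text{ or }\qquad W=\textstyle\bigwedge^2V,\ \ s=t/2\,,\ \text{ with $t\ge4$ even}.
\]
Let $E=\Spec_C\Sym W$. The fibers of $E$ are spaces of $t\times t$ matrices, arbitrary in the first case and alternating in the second. The determinant, respectively the Pfaffian, defines a section
\[
\Delta\ \in\ H^0\big(C,\ \Sym^sW\otimes(\det V)^{-1}\big)\,.
\]
Let $T$ be the open subset of $E$ on which $\Delta$ is nonzero. In the first case, $T$ is a frame bundle. In both cases, the morphism $T\to C$ is affine, and for $c\in C$, the group $\GL(V_c)$ acts transitively on the fiber $T_c$.

\begin{theorem}
\label{theorem:frame}
Suppose that $V$ has positive degree and Zariski dense holonomy. If $F$ is a nonzero regular function on $E$, then the zero scheme of $F$ in $T$ is affine.
\end{theorem}

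\begin{proof}
We first assume that $F$ is homogeneous; we may take its degree $\delta$ to be positive. Let $\pi\colon P=\Proj_C\Sym W\to C$ be the projective bundle, and let $D$ be the divisor of $\Delta$, so that
\[
\calO_P(D)\ =\ \calO_P(s)\otimes\pi^*(\det V)^{-1}\,.
\]
The metric on $V$ induces a metric on this line bundle. A flat trivialization over a disc $B$ identifies $W$ with $L^{t/s}\otimes W_0$, for a fixed Hermitian vector space $W_0$, and $\det V$ with $L^t$. The powers of $L$ cancel. Thus $\pi^{-1}(B)=B\times\PP(W_0)$, and $\calO_P(D)$ is isometric to the pullback of $\calO(s)$ from $\PP(W_0)$, with its Fubini--Study metric. Consequently, the Chern form $\omega$ of $\calO_P(D)$ is semipositive, and its kernel at each point is the tangent line to the factor $B$. In particular, $D$ is nef.

Let $Y$ be a subvariety of $P$ of positive dimension, not contained in $D$, and suppose that
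\[
D^{\dim Y}\cdot Y\ =\ \int_Y\omega^{\dim Y}\ =\ 0\,.
\]
We claim that $Y=P$. The integrand is nonnegative, so $\omega$ is degenerate on the tangent space at each smooth point of $Y$. Since $\omega$ is semipositive, each such tangent space contains the kernel of $\omega$. The coordinate vector field on $B$ therefore preserves the ideal of $Y$, and so
\[
Y\cap\pi^{-1}(B)\ =\ B\times Y_0
\]
for a closed subset $Y_0$ of $\PP(W_0)$. As this holds for each flat trivialization, every fiber $Y_c$ is invariant under the holonomy. It is Zariski closed, and hence invariant under $\PGL(V_c)$. Choose $c$ such that $Y_c$ is not contained in $D$. Since $P_c\setminus D$ is a single orbit, we get $Y_c=P_c$. By the product structure, $Y$ contains an open subset of $P$, which proves the claim.

Now regard $F$ as a nonzero section of $\calO_P(\delta)$, and let $Z$ be an irreducible component of its zero set that is not contained in $D$. No subvariety of $Z$ equals $P$. By the claim, Lemma~\ref{lemma:nef} applies to the restriction of $D$ to $Z$, and shows that $Z\setminus D$ is affine. Hence the zero scheme of $F$ in $P\setminus D$ is affine. The zero scheme of $F$ in $T$ is a $\mathbb{G}_m$-bundle over it, so is affine as well.

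For arbitrary $F$, we verify the hypotheses of Lemma~\ref{lemma:lowest}. The morphism $T\to C$ is affine, and $\Delta$ trivializes the pullback of the ample line bundle $\det V$. Thus $\calO_T$ is ample, i.e., $T$ is quasiaffine. One has $T=\Spec_C\calA$, where
\[
\calA_j\ =\ \varinjlim_e\ \Sym^{j+se}W\otimes(\det V)^{-e}\,,
\]
the maps being multiplication by $\Delta$. In characteristic zero, each bundle in this direct system is semistable; its slope is $(j\deg V)/s$, independently of $e$. Once this slope exceeds $2g-2$, Serre duality gives $H^1(C,\calA_j)=0$.
\end{proof}

\section{Preliminaries on cohomological dimension}
\label{sec:cd}

We record why an affine last stratum suffices for vanishing; compare \cite{RV}.

\begin{lemma}
\label{lemma:cd}
Let $\fraka$ be an ideal of a Noetherian ring $A$, and let $k\ge1$. Suppose that $f_1,\dots,f_{k-1}$ are elements of $\fraka$ such that $Y=\Var(f_1,\dots,f_{k-1})\setminus\Var(\fraka)$ is affine. Then $H^i_\fraka(N)=0$ for each $i>k$ and each $A$-module $N$.
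\end{lemma}

\begin{proof}
Set $U=\Spec A\setminus\Var(\fraka)$. Since $U\setminus Y$ is a union of $k-1$ affine open sets, we have $H^i(U\setminus Y,\widetilde N)=0$ for $i\ge k-1$. The local cohomology sheaves of $\widetilde N$ along $Y$ vanish in degrees $k$ and higher. They are direct limits of coherent sheaves on thickenings of $Y$, and these thickenings are affine, so the sheaves have no higher cohomology. Hence $H^i_Y(U,\widetilde N)=0$ for $i\ge k$. It follows that $H^{i+1}_\fraka(N)=H^i(U,\widetilde N)=0$ for $i\ge k$.
\end{proof}

\subsection*{\'Etale cohomology}

Let $K$ be an algebraically closed field, and $\ell$ a prime invertible in $K$. Sheaves below are constructible, with coefficients in $\FF_\ell$. We use the following facts from \cite[Sections~4.1 and~4.2]{BBD}:
\begin{enumerate}[\quad\rm(a)]
\item Direct image along an affine morphism is right exact for the perverse $t$-structure. In particular, a perverse sheaf on an affine variety has no cohomology in positive degrees.
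\item If a closed immersion $\iota$ is locally defined set-theoretically by $c$ equations, then $\iota^*$ has perverse amplitude in $[-c,0]$, and $\iota^!$ has perverse amplitude in $[0,c]$.
\item External tensor products of perverse sheaves are perverse.
\end{enumerate}

\begin{theorem}
\label{theorem:etale}
Let $Z$ be a closed subset of $\AA^N_K$ that is defined by $c\ge2$ equations and, away from finitely many points, is locally defined by $c-1$ equations. Let $Y$ be an affine $K$-scheme of finite type and dimension $d$, and $\phi\colon Y\to\AA^N_K$ a morphism whose image is not dense. Then, for each sheaf $\calF$ on $Y\setminus\phi^{-1}(Z)$, one has
\[
\Het^i(Y\setminus\phi^{-1}(Z),\,\calF)\ =\ 0\qquad\text{ for }\ i\ge d+c-1\,.
\]
\end{theorem}

\begin{proof}
Extend $\calF$ by zero to $Y$. The complex $\calF[d]$ lies in nonpositive perverse degrees. By (a), so does $R\phi_*\calF[d]$, and its support has dimension less than $N$. It therefore suffices to show that
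\[
H^j(\AA^N\setminus Z,\,\calP)\ =\ 0\qquad\text{ for }\ j\ge c-1\,,
\]
whenever $\calP$ is a perverse sheaf on $\AA^N$ with support of dimension less than $N$. As $c-1\ge1$, fact (a) reduces this to the vanishing of
\[
H^j_Z(\AA^N,\calP)\ =\ \Ext^j(\FF_{\ell,Z},\,\calP)\qquad\text{ for }\ j\ge c\,,
\]
where $\FF_{\ell,Z}$ is the constant sheaf on $Z$.

By (b), the perverse cohomology $\pH^q(\FF_{\ell,Z})$ is zero for $q<N-c$, and has finite support for $q=N-c$. The group in question is filtered by subquotients of the groups
\[
\Ext^{j+q}\big(\pH^q(\FF_{\ell,Z}),\,\calP\big)\qquad\text{ with }\ q\ge N-c\,.
\]
Here $j+q\ge N$, and equality holds only for $j=c$ and $q=N-c$.

If $\calP'$ is any perverse sheaf on $\AA^N$, then $R\mathcal{H}om(\calP',\calP)$ is the $!$-restriction to the diagonal of $\mathbb{D}\calP'\boxtimes\calP$, where $\mathbb{D}$ denotes Verdier duality. The diagonal is defined by $N$ equations, so (a), (b), and (c) give $\Ext^a(\calP',\calP)=0$ for $a>N$. This disposes of the terms with $j+q>N$.

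The remaining term is a direct sum of groups $H^N_{\{x\}}(\AA^N,\calP)$ for closed points $x$. Such a group is dual to the stalk at $x$ of the cohomology sheaf of $\mathbb{D}\calP$ in degree $-N$. That sheaf is zero, since $\mathbb{D}\calP$ is perverse with support of dimension less than $N$.
\end{proof}

\section{Determinantal ideals}
\label{sec:determinantal}

Let $G$ be the Grassmannian of $t$-dimensional subspaces of $\QQ^n$, where $2\le t<n$. It has dimension $k=t(n-t)\ge2$. Let $V$ be the dual of the tautological subbundle, so that $\det V=\calO_G(1)$ defines the Pl\"ucker embedding.

\begin{lemma}
\label{lemma:curve}
There are forms $f_1,\dots,f_{k-1}$ in the Pl\"ucker coordinates, with rational coefficients, that define a smooth geometrically connected curve $C\subset G$ of genus at least two, such that the restriction of $V$ to $C_\CC$ is stable, with Zariski dense holonomy.
\end{lemma}

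\begin{proof}
The bundles $V$, $\End_0V$, and $\Sym^JV$ on $G_\CC$ are homogeneous bundles associated to irreducible representations, so they are stable by Ramanan~\cite{Ramanan} and Umemura~\cite{Umemura}.

We use the restriction theorem of Mehta and Ramanathan~\cite{MR}, as stated in \cite[Theorem~7.2.8]{HL}: given a stable bundle on a smooth projective variety of dimension at least two, and any sufficiently large integer $a$, the restriction to a general hypersurface section of degree $a$ is stable. General hypersurface sections are also smooth and connected. Forms with rational coefficients are Zariski dense among all forms of degree $a$, so the hypersurface can be chosen over $\QQ$.

Apply this $k-1$ times to the three bundles. By adjunction, the resulting curve has genus at least two if the last degree is large. Lemma~\ref{lemma:dense} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:intro:generic}]
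Take $f_1,\dots,f_{k-1}$ as in Lemma~\ref{lemma:curve}, and substitute the maximal minors of $X$ for the Pl\"ucker coordinates. The scheme $\Spec_G\Sym(V^{\oplus t})$ parametrizes pairs consisting of a subspace, and a $t\times n$ matrix with rows in that subspace. Its open subset $\Delta\neq0$ maps isomorphically to
\[
U\ =\ \Spec\QQ[X]\setminus\Var(I)\,,
\]
and the resulting morphism $U\to G$ is given by the maximal minors. Hence $T_\QQ$ is the preimage of $C$ in $U$, and $T_\CC$ is the variety $T$ of Theorem~\ref{theorem:frame}, for $W=V^{\oplus t}$ restricted to $C_\CC$.

In particular, $T_K$ is a $\GL_t$-bundle over $C_K$, so it is smooth and irreducible of dimension $t^2+1$. If it were affine, Lemma~\ref{lemma:cd} would give $H^{k+1}_I(K[X])=0$, contrary to Bruns and Schw\"anzl~\cite{BS}. This proves (1).

Let $Y$ be a closed subscheme of $T_K$ other than $T_K$. Since $T_K$ is reduced and locally closed in affine space, there is a polynomial $F\in K[X]$ that vanishes on $Y$, but not identically on $T_K$. It suffices to prove that the zero scheme of $F$ in $T_K$ is affine. Affineness is preserved and reflected by field extensions. We may thus replace $K$ by the subfield generated by the coefficients of $F$, and then, after choosing an embedding, by $\CC$. The polynomial $F$ defines a nonzero regular function on $E$, and the restriction of $V$ to $C_\CC$ has positive degree. Theorem~\ref{theorem:frame} now gives (2).
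\end{proof}

For a $2\times3$ matrix the Grassmannian is a plane, so any curve in it is defined by one equation. This permits an elementary argument, valid in all characteristics:

\begin{example}
\label{example:2x3}
Let $K$ be an infinite field, $X$ a $2\times3$ matrix of indeterminates, and $F\in K[X]$ a nonzero polynomial with lowest form $F_\delta$. We construct a form $f$ in the three minors such that $\Var(f,F)\setminus\Var(I)$ is affine.

Choose a $2\times3$ matrix $\sigma$ of binary forms of degree $e\ge1$ such that
\begin{enumerate}[\quad\rm(i)]
\item $\sigma(c)$ has rank two for each geometric point $c$ of $\PP^1$, and
\item the curve $\sigma(\PP^1)\subset\PP^5$ lies on no hypersurface of degree $\delta$.
\end{enumerate}
Both conditions are open. The first holds for general $\sigma$, since the matrices of rank one have codimension two in $\PP^5$. The second holds for general $\sigma$ once $e$ is large, since $\sigma$ may then be made to pass through any prescribed $\binom{\delta+5}{5}$ points.

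The minors of $\sigma$ define a finite morphism $\PP^1\to\PP^2$; let $f$ be the equation of its image. The pullback of $V$ to $\PP^1$ is $\calO(e)^{\oplus2}$. Let $T'$ be the corresponding frame bundle. It maps finitely onto $\Var(f)\setminus\Var(I)$, so it is quasiaffine, and its quotient by scalars is $\PP^1\times\PGL_2$. In this quotient, $F_\delta$ defines the closed set
\[
\big\{(c,B)\ \big|\ F_\delta\big(B\,\sigma(c)\big)=0\big\}\,.
\]
For invertible $B$, the form $F_\delta(BX)$ is nonzero of degree $\delta$. By (ii), the displayed set thus has finite fibers over $\PGL_2$. It is also proper over $\PGL_2$, hence finite over it, and hence affine. So the zero scheme of $F_\delta$ in $T'$ is affine.

For $T'$, the sheaf $\calA_j$ is a direct sum of copies of $\calO(ej)$, so Lemma~\ref{lemma:lowest} applies. The zero scheme of $F$ in $T'$ is therefore affine, and so is its image $\Var(f,F)\setminus\Var(I)$.
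\end{example}

\section{The stratification theorem}
\label{sec:strata}

\begin{proof}[Proof of Theorem~\ref{theorem:intro:affine}]
Let $M$ be the matrix, and $F\in K[X]$ a nonzero polynomial with $F(M)=0$. Take $f_1,\dots,f_{k-1}$ and $T_K$ as in Theorem~\ref{theorem:intro:generic}.

The group $\GL_n$ acts transitively on the matrices of rank $t$, and these are dense in the space of all $t\times n$ matrices. Hence the elements $h$ of $\GL_n$ for which $F(Xh)$ does not vanish identically on $T_K$ form a nonempty open set. Choose such an $h$ with entries in $K$. The matrix $Mh^{-1}$ satisfies the relation $F(Xh)$, and has the same ideal of maximal minors as $M$. After replacing $M$ by $Mh^{-1}$, we may therefore assume that $F$ does not vanish identically on $T_K$.

Let $Y$ be the zero scheme of $F$ in $T_K$; it is affine by Theorem~\ref{theorem:intro:generic}. View $A$ as a $K[X]$-algebra by sending $X$ to $M$. Since $F$ maps to zero, we have
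\[
\Spec A/\big(f_1(M),\dots,f_{k-1}(M)\big)\setminus\Var(\fraka)\ =\ \Spec A\times_{\Spec K[X]}T_K\ =\ \Spec A\times_{\Spec K[X]}Y\,.
\]
The last scheme is a fiber product of affine schemes.
\end{proof}

Using Example~\ref{example:2x3} in place of Theorem~\ref{theorem:intro:generic}, the last step of the proof also gives:

\begin{corollary}
Let $A$ be an algebra over an infinite field $K$ of any characteristic. Let $\fraka$ be generated by the size two minors of a $2\times3$ matrix over $A$ whose entries are algebraically dependent over $K$. Then there exists $f\in\fraka$ such that $\Var(f)\setminus\Var(\fraka)$ is affine.
\end{corollary}

\begin{remark}
For Noetherian $A$, Theorem~\ref{theorem:intro:affine} and Lemma~\ref{lemma:cd} give $H^{k+1}_\fraka(A)=0$. This recovers \cite[Theorem~5.1\,(3)]{LSW} for maximal minors in characteristic zero, without determining any local cohomology module.

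The theorem is sharp. For $A=\QQ[X]/(x_{11})$, the module $H^k_\fraka(A)$ is nonzero by \cite[Remark~5.2]{LSW}. By Lemma~\ref{lemma:cd}, no $k-2$ elements of $\fraka$ leave an affine stratum.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{theorem:intro:etale}]
Let $Z\subset\AA^{mn}_K$ be the set of matrices of rank less than $t$. By Bruns \cite[Corollary~2.2]{Bruns}, it is defined by $c=mn-t^2+1$ equations, and the hypotheses on $t$ give $c\ge2$. Where some entry is nonzero, row and column operations show that $Z$ is defined by the size $t-1$ minors of an $(m-1)\times(n-1)$ matrix, see \cite[Lemma~4.1]{LSW}. Away from the origin, $Z$ is thus locally defined by
\[
(m-1)(n-1)-(t-1)^2+1\ =\ c-(m+n-2t)\ \le\ c-1
\]
equations. The matrix defines a morphism $\Spec A\to\AA^{mn}_K$ whose image is not dense. Now apply Theorem~\ref{theorem:etale}.
\end{proof}

\section{Pfaffians of alternating matrices}
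\label{sec:alt}

For an even integer $t$ with $2<t<n$, the Pfaffians of size $t$ of an $n\times n$ alternating matrix of indeterminates generate an ideal of arithmetic rank $k+1$, where
\[
k\ =\ \binom{n}{2}-\binom{t}{2}\,,
\]
by Barile \cite[Theorem~4.1]{Barile}. In this section and the next, algebraic dependence refers to the entries that are independent in the generic matrix of the given type.

\begin{theorem}
Let $A$ be an algebra over a field $K$, and let $\fraka$ be generated by the size $t$ Pfaffians of an $n\times n$ alternating matrix over $A$, where $t$ is even and $2<t<n$. Assume that the entries are algebraically dependent over $K$. Then:
\begin{enumerate}[\quad\rm(1)]
\item If $K$ has characteristic zero and $t=n-1$, there exist $f_1,\dots,f_{k-1}$ in $\fraka$ such that $\Var(f_1,\dots,f_{k-1})\setminus\Var(\fraka)$ is affine.
\item If $K$ is algebraically closed and $A$ is finitely generated of dimension $d$, then $\Het^i(\Spec A\setminus\Var(\fraka),\calF)=0$ for $i\ge d+k$, and each $\calF$ as in Theorem~\ref{theorem:intro:etale}.
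\end{enumerate}
\end{theorem}

\begin{proof}
In (1), we have $k=n-1$, which is the dimension of the Grassmannian $G$ of hyperplanes in $n$-space. An alternating matrix of rank $t$ amounts to a hyperplane, namely its image, together with a nondegenerate element of the second exterior power of that hyperplane. The matrices of rank $t$ therefore form the open subset $\Delta\neq0$ of $\Spec_G\Sym(\bigwedge^2V)$. Up to sign, the size $t$ Pfaffians are the products of $\Delta$ with the Pl\"ucker coordinates, so they define the morphism to $G$.

Substitute these Pfaffians in the forms of Lemma~\ref{lemma:curve}. The proofs of Theorem~\ref{theorem:intro:generic}\,(2) and Theorem~\ref{theorem:intro:affine} now apply, using the case $W=\bigwedge^2V$ of Theorem~\ref{theorem:frame}. Here $\GL_n$ acts by congruence; this action preserves the Pfaffian ideal, and is transitive on the matrices of rank $t$.

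For (2), put $c=k+1$. By \cite[Lemma~6.1]{LSW} and Barile's bound, the generic Pfaffian locus is locally defined, away from the origin, by
\[
\binom{n-2}{2}-\binom{t-2}{2}+1\ =\ c-2(n-t)\ \le\ c-1
\]
equations. Theorem~\ref{theorem:etale} applies.
\end{proof}

\section{Minors of symmetric matrices}
\label{sec:sym}

The vanishing theorem of \cite{LSW} for symmetric matrices requires $t$ to be odd, see \cite[Remark~7.5]{LSW}. The \'etale statement that corresponds to a drop in the number of equations holds for both parities.

\begin{theorem}
Let $A$ be a finitely generated algebra of dimension $d$ over an algebraically closed field $K$. Let $\fraka$ be generated by the size $t$ minors of an $n\times n$ symmetric matrix over $A$, where $1<t<n$. If the entries are algebraically dependent over $K$, then
\[
\Het^i(\Spec A\setminus\Var(\fraka),\,\calF)\ =\ 0\qquad\text{ for }\ i\ge d+\binom{n+1}{2}-\binom{t+1}{2}\,,
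\]
and each $\calF$ as in Theorem~\ref{theorem:intro:etale}.
\end{theorem}

\begin{proof}
By \cite[Theorems~3.1,~5.1]{Barile}, the locus $Z$ of symmetric matrices of rank less than $t$ can be defined by $c=\binom{n+1}{2}-\binom{t+1}{2}+1$ equations. A nonzero symmetric matrix has a nonzero principal minor of size $r$, for $r=1$ or $r=2$. If $t=r=2$, such a matrix does not belong to $Z$. Otherwise, by \cite[Lemma~7.2]{LSW}, the set $Z$ is defined near that matrix by the size $t-r$ minors of a symmetric matrix of size $n-r$, and hence by
\[
\binom{n-r+1}{2}-\binom{t-r+1}{2}+1\ =\ c-r(n-t)\ \le\ c-1
\]
equations. The result follows from Theorem~\ref{theorem:etale}.
\end{proof}

\section{Questions on arithmetic rank}
\label{sec:ara}

In the setting of Theorem~\ref{theorem:intro:affine}, let $A$ be Noetherian, and let $B$ be the quotient of $A/(f_1,\dots,f_{k-1})$ by its $\fraka$-torsion. The complement of $\Var(\fraka B)$ in $\Spec B$ is affine and dense, so $\Var(\fraka B)$ is empty or of pure codimension one. If it is the zero set of one element, then a power of that element lifts to some $f_k\in\fraka$, and $f_1,\dots,f_k$ generate $\fraka$ up to radical. This is the case, for example, if $B$ is a normal domain with torsion divisor class group. We see no reason for it to hold in general, so an affirmative answer to \cite[Question~8.1]{LSW} may well require equations that are not forms in the minors, as in \cite{BM}.

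The restriction to maximal minors, and to characteristic zero, arises in Lemma~\ref{lemma:curve}. For smaller minors, the equations of \cite{Bruns} confine the last strata to unions of Schubert varieties, on which the tautological bundles need not be semistable. In view of Theorem~\ref{theorem:intro:etale} and Example~\ref{example:2x3}, we ask:

\begin{question}
Let $\fraka$ be generated by the size $t$ minors of an $m\times n$ matrix whose entries are algebraically dependent over an infinite field, where $2\le t\le\min\{m,n\}$ and $2t<m+n$. Do there exist $mn-t^2-1$ elements of $\fraka$ whose zero set, with $\Var(\fraka)$ removed, is affine?
\end{question}

\end{document}
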